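\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf Matchgates of Optimal Size}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector indexed by $\{0,1\}^k$ is the signature of a planar matchgate exactly when it satisfies the Matchgate Identities (MGI). The number of nodes needed was known only up to a constant factor. We prove the following. (1) Every solution of MGI is realized with $k^2/4+O(k^{9/5})$ nodes and $3k^2/4+O(k^{9/5})$ edges, with weights in the field generated by its entries. (2) Both leading constants are optimal. (3) For each $k\ge4$ and almost every signature, the minimum number of nodes is exactly the least integer that is at least $k(k-1)/4+3/2$ and has the parity of the signature.
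\end{abstract}

\section{Introduction}

Valiant's holographic algorithms~\cite{valiant} reduce counting problems to weighted perfect matchings in planar graphs. Each local constraint is replaced by a planar gadget, called a \emph{matchgate}, and the function computed by the gadget is its \emph{signature}. Two questions arise at once: which functions are signatures, and how large must their matchgates be?

The first question is answered by the Matchgate Identities. The characterization originates with Cai, Choudhary and Lu~\cite{cc,ccl}. Cai and Gorenstein~\cite{cg} gave a direct and complete proof, in which a signature of arity $k$ is realized with $O(k^4)$ nodes. A different construction of Bravyi~\cite{bravyi} uses $O(k^2)$ nodes, and Bradley~\cite{bradley} showed by counting dimensions that $\Omega(k^2)$ nodes can be necessary. To our knowledge these are the best previous bounds. Recently Langer et al.~\cite{langer} found optimal gate counts for matchgate \emph{quantum circuits} preparing a Gaussian state. There an arbitrary two-qubit matchgate has unit cost, so the size of the graph is not what is measured.

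In this paper we strengthen the characterization so that it delivers matchgates of asymptotically optimal size. The answer is $k^2/4$ nodes and $3k^2/4$ edges. For almost all signatures we find the minimum number of nodes exactly.

The constant has a simple explanation. Signatures depend on $\binom k2$ parameters, up to a scalar. A plane graph has at most three edges per node, and one weight per internal node can be normalized away. Thus a node supplies at most two parameters. To meet this bound the graph must be nearly a triangulation, with nearly all of its parameters put to use. Constructions based on crossover gadgets are far from this. We instead take the signature apart by operations on neighboring external nodes, guided by the linear operators that annihilate it. Elimination by neighboring operations is an old idea. Versions of it appear in the bridge decompositions of bipartite plane graphs~\cite{lam} and in the compression of Gaussian states~\cite{fw}.

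The difficult part is to handle \emph{every} signature. An elimination step costs one node if a certain pivot is nonzero, and two nodes otherwise. For special signatures most pivots can vanish, which would give $k^2/2$. A similar factor of two is commonly lost in passing from generic to arbitrary matrix factorizations~\cite{yelim}. Taking limits does not help, since a limit of signatures can need a larger matchgate. We avoid the loss by eliminating many operators together. Theorem~\ref{thm:strip} shows that, as long as certain quadratic forms have high rank, each elimination creates the nonzero pivots for the next. A convexity argument then selects operators for which all these ranks are high.

Section~\ref{sec:prelim} states the results and sets up the elimination. Section~\ref{sec:lower} proves the lower bound and Section~\ref{sec:upper} the upper bound. Section~\ref{sec:generic} gives the exact count for generic signatures, and Section~\ref{sec:conclusion} lists what remains open.

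\section{Preliminaries}\label{sec:prelim}

\paragraph{Matchgates and signatures}
Let $\F$ be a subfield of $\C$. A matchgate $G$ of arity $k$ is a weighted graph drawn without crossings in a disk, with $k$ distinct external nodes in clockwise order on the boundary. We merge parallel edges by adding their weights, and discard edges of weight zero. For $\alpha\in\{0,1\}^k$, let $G^\alpha$ be $G$ without the external nodes $a$ having $\alpha_a=1$. The signature entry $\Gamma^\alpha$ is the sum, over the perfect matchings of $G^\alpha$, of the product of the edge weights. If $\Gamma^\alpha\ne0$, then the Hamming weight of $\alpha$ has the parity of the number of nodes. We call this the \emph{parity} of $\Gamma$.

\paragraph{Matchgate Identities}
Let $e_a$ be the bitstring with a single $1$, in position $a$. If $\alpha$ and $\beta$ differ in positions $p_1<\dots<p_l$, the corresponding identity is
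\begin{equation}\label{eq:mgi}
\sum_{i=1}^l(-1)^i\,\Gamma^{\alpha\oplus e_{p_i}}\,\Gamma^{\beta\oplus e_{p_i}}=0 .
\end{equation}
A vector is a signature if and only if it satisfies (\ref{eq:mgi}) for all $\alpha,\beta$~\cite{cg}.

\paragraph{The size of a matchgate}
Our main result is the following.

\begin{theorem}\label{thm:main}
Every $\Gamma\in\F^{2^k}$ satisfying MGI is the signature of a matchgate with weights in $\F$ having at most
\[
\tfrac14k^2+O(k^{9/5})\ \text{ nodes}\qquad\text{and}\qquad \tfrac34k^2+O(k^{9/5})\ \text{ edges}.
\]
The implied constants are absolute. For every $k\ge3$ there is a signature with rational entries all of whose matchgates, even with complex weights, have at least
\begin{equation}\label{eq:lower}
\tfrac14k(k-1)+\tfrac32\ \text{ nodes}\qquad\text{and}\qquad \tfrac34k(k-1)-k+\tfrac32\ \text{ edges}.
\end{equation}
\end{theorem}

We say that \emph{almost every} complex signature has a property if the exceptions lie in a subvariety of smaller dimension.

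\begin{theorem}\label{thm:generic}
Let $k\ge4$ and $n_k=\lceil k(k-1)/4+3/2\rceil$. For almost every complex signature $\Gamma$ of arity $k$, the minimum number of nodes of a matchgate for $\Gamma$ is whichever of $n_k$ and $n_k+1$ has the parity of $\Gamma$.
\end{theorem}

Exceptions do occur. Almost every odd signature of arity $4$ needs $n_4=5$ nodes. But consider the signature that is $1$ on strings of weight one and $0$ elsewhere. In a five-node matchgate its entries of weight three would force the internal node to be isolated. So it needs at least seven nodes.

The zero vector is realized by $k+1$ isolated nodes, and we ignore it from now on. Let $\nu(\Gamma)$ be the minimum number of nodes needed to realize some nonzero multiple of $\Gamma$ over $\F$. The multiple can be corrected by scaling the edges at an internal node or, if there is none, by adding a separate edge. A plane graph has at most three edges per node, so for the upper bounds it suffices to bound $\nu$.

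\paragraph{Annihilators}
We use the operator form of MGI (see~\cite{bravyi}), which is the classical theory of pure spinors~\cite{chevalley}. Define operators $X_a,Y_a$ on $\F^{2^k}$ by
\[
(X_a\Gamma)^\alpha=(1-\alpha_a)(-1)^{\alpha_1+\dots+\alpha_{a-1}}\Gamma^{\alpha\oplus e_a},\qquad
(Y_a\Gamma)^\alpha=\alpha_a(-1)^{\alpha_1+\dots+\alpha_{a-1}}\Gamma^{\alpha\oplus e_a}.
\]
They square to zero and anticommute, except that $X_aY_a+Y_aX_a=1$. Let $V_k$ be their span. We write $\ell\in V_k$ as $\sum_a\big(u_a(\ell)Y_a+w_a(\ell)X_a\big)$ and call $(u_a,w_a)$ the coordinates at \emph{site} $a$. Put
\[
q_a=u_1w_1+\dots+u_aw_a,\qquad q=q_k .
\]
Then $\ell^2=q(\ell)$. The rank and radical of a quadratic form $Q$ are those of its polar form $Q(x+y)-Q(x)-Q(y)$. Restriction to a hyperplane lowers the rank by at most two. Orthogonality in $V_k$ refers to $q$.

The \emph{annihilator} of $\Gamma\neq0$ is $L=\{\ell\in V_k:\ell\Gamma=0\}$. Since $q$ vanishes on $L$, we have $L\subseteq L^\perp$. We call $\Gamma$ \emph{pure} if $L$ is \emph{Lagrangian}, that is, if $L=L^\perp$, or equivalently $\dim L=k$.

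\begin{lemma}
A nonzero vector satisfying MGI is pure.
\end{lemma}
\begin{proof}
Let $z_\alpha=\sum_a\big((X_a\Gamma)^\alpha Y_a+(Y_a\Gamma)^\alpha X_a\big)$. The pairing of $z_\alpha$ with $\ell$ is $(\ell\Gamma)^\alpha$, so the $z_\alpha$ span $L^\perp$. The entry $(z_\alpha\Gamma)^\beta$ is the negative of the sum in (\ref{eq:mgi}). Hence $L^\perp\subseteq L$.
\end{proof}

\paragraph{Moves}
An invertible operator $g$ takes a vector with annihilator $L$ to one with annihilator $gLg^{-1}$. Three such operators come from operations on matchgates.

First, negating all weights at external node $a$ multiplies $\Gamma^\alpha$ by $(-1)^{1-\alpha_a}$. On $V_k$ this negates site $a$. We use it only to correct signs.

Second, adding an edge of weight $-t$ between external nodes $a$ and $a+1$ applies $1+tX_aX_{a+1}$. On $V_k$ this is the \emph{edge move} at $(a,a+1)$:
\[
w_a\mapsto w_a+t\,u_{a+1},\qquad w_{a+1}\mapsto w_{a+1}-t\,u_a .
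\]

Third, we may attach a new node to external node $a$ by an edge of weight one, and make the new node external in its place. This replaces $\Gamma^\alpha$ by $\Gamma^{\alpha\oplus e_a}$. On $V_k$ it exchanges $u_a$ and $w_a$ and negates all later sites. After correcting these signs we obtain the \emph{flip} at $a$:
\[
u_a\leftrightarrow w_a .
\]

Edge moves and flips are isometries, and their inverses are moves of the same kind. A flip preserves every $q_a$. The edge move at $(a,a+1)$ adds $t\,u_au_{a+1}$ to $q_a$ and preserves the other forms $q_{a'}$.

\paragraph{Deleting a site}
Suppose $\Gamma$ is pure and $Y_a\in L$. Then $\Gamma^\alpha=0$ whenever $\alpha_a=0$, and $w_a$ vanishes on $L$ by orthogonality. Restrict $\Gamma$ to the strings with $\alpha_a=1$, and correct the signs at the sites after $a$. The resulting vector $\Gamma'$ has arity $k-1$ and is annihilated by every vector of $L$ with site $a$ omitted. So $\Gamma'$ is pure, with annihilator $L/\langle Y_a\rangle$. A matchgate for $\Gamma'$ gives one for $\Gamma$ by inserting an isolated external node and undoing the sign corrections. As $u_aw_a=0$ on $L$, this \emph{deletion} does not change the values of the forms $q_{a'}$ at the surviving sites.

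The \emph{cost} of a sequence of moves and deletions is the number of flips plus the number of deletions. Running the sequence backwards, we see that
\begin{equation}\label{eq:cost}
\nu(\Gamma)\le\nu(\Gamma')+c\quad\text{if a sequence of cost $c$ takes $\Gamma$ to $\Gamma'$.}
\end{equation}
In arity zero we have $\nu=0$.

\paragraph{Pushing a vector}
Suppose $\ell$ vanishes at the sites before $a$ and $u_a(\ell)\ne0$. \emph{Step $a$} makes $\ell$ vanish at site $a$ as well. If the pivot $u_{a+1}(\ell)$ is nonzero, the step is \emph{regular} and consists of three moves:
\begin{enumerate}
\item an edge move at $(a,a+1)$ that makes $w_a(\ell)=0$;
\item the flip at $a$;
\item another edge move at $(a,a+1)$ that makes $w_a(\ell)=0$.
\end{enumerate}
A regular step costs one and does not change the coordinate $u_{a+1}$. If the pivot is zero, we first make $w_{a+1}(\ell)\ne0$ by an edge move and flip at $a+1$, and then proceed as above. This costs two. In both cases $u_{a+1}(\ell)\ne0$ afterwards.

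To \emph{push $\ell$ to site $h$}, find its first nonzero site $a_0$. If $a_0>h$, do nothing. Otherwise flip at $a_0$ if $u_{a_0}(\ell)=0$, and perform steps $a_0,\dots,h-1$. This touches only sites $a_0,\dots,h$ and costs at most $1+2(h-a_0)$. If $0\neq\ell\in L$ is supported on sites up to $h$, it becomes a multiple of $Y_h$, because $q(\ell)=0$. Site $h$ can then be deleted.

By dimension, $L$ contains a nonzero vector supported on the first $\lfloor k/2\rfloor+1$ sites. So we can lower the arity by one at cost at most $2\lfloor k/2\rfloor+2$. It follows that every pure vector is a signature, and that
\begin{equation}\label{eq:crude}
\nu(\Gamma)\le k^2/2+2k .
\end{equation}

\paragraph{The variety of signatures}
In Sections~\ref{sec:lower} and~\ref{sec:generic} we work over $\C$ and use the following classical facts~\cite{chevalley}. The map $\Gamma\mapsto L$ identifies pure vectors, up to scalars, with the variety of Lagrangian subspaces of $V_k$. This variety has two disjoint components, one for each parity. Each is smooth and irreducible of dimension $\binom k2$.

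\section{Small Matchgates Have Too Few Parameters}\label{sec:lower}

We refine Bradley's dimension count~\cite{bradley} by taking the scaling at internal nodes into account.

\begin{lemma}\label{lem:lower}
For $k\ge3$ and almost every signature, all of its matchgates obey the lower bounds (\ref{eq:lower}).
\end{lemma}
\begin{proof}
We consider signatures up to scalars, so we may discard components with no external node. Let the remaining graph have $n$ nodes and $M$ edges. Choose a spanning forest with exactly one external node in each tree. It has $n-k$ edges. Scaling all the edges at an internal node only scales the signature. Working away from the roots, we can thus give every forest edge weight one. So the signatures of this graph lie in a variety of dimension at most $M-n+k$.

Joining a new node to all external nodes gives a simple planar graph, so $M\le3n-k-3$. If $M-n+k\ge\binom k2$, then
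\[
2n-3\ge\binom k2\qquad\text{and}\qquad M\ge\binom k2+n-k,
\]
which give (\ref{eq:lower}). Hence a graph violating either bound realizes a set of dimension less than $\binom k2$. There are finitely many such graphs, since $n\le M+k$.
\end{proof}

The signatures with $\Gamma^{1\cdots1}=1$ are exactly the vectors of principal Pfaffians of skew-symmetric $k\times k$ matrices~\cite{cg}. Rational matrices are Zariski dense among these, so some rational signature avoids the exceptional set. This proves the second half of Theorem~\ref{thm:main}.

\section{MGI Imply Realizability at Optimal Size}\label{sec:upper}

Pushing $d$ vectors across $n$ sites can cost about $2dn$. The next theorem brings this down to about $dn$ when the forms $q_a$ are nearly nondegenerate on their span.

\begin{theorem}\label{thm:strip}
Let $s\le s'\le h\le k$. Let $E\subseteq V_k$ be a subspace of dimension $d\le h-s'$ that vanishes at all sites before $s$. Suppose that $\rk(q_a|_E)\ge\rho$ for $s'\le a\le h$. Then there is a sequence of moves on sites $s,\dots,h$, of cost at most
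\[
(2d-\rho+3)(h-s+1)+d(s'-s),
\]
after which $E$ vanishes at all sites up to $h-d$.
\end{theorem}

To find a suitable $E$ we need to know that rank survives proportional sampling.

\begin{lemma}\label{lem:sample}
Let $Q$ be a quadratic form of rank $\rho$ on $W_1\oplus\dots\oplus W_g$, and let $0\le\tau\le1$. There are subspaces $E_i\subseteq W_i$ of dimension $\lceil\tau\dim W_i\rceil$ such that $Q$ has rank at least $\tau\rho-6g$ on $E_1\oplus\dots\oplus E_g$.
\end{lemma}

We first deduce the upper bound from these two statements.

\paragraph{Theorem~\ref{thm:strip} and Lemma~\ref{lem:sample} imply Theorem~\ref{thm:main}}
Let $\Gamma$ be pure, with annihilator $L$.

\medskip\noindent
{\bf Claim:} If $k$ exceeds an absolute constant, then for some $b$ with $1\le b=O(k^{3/5})$ we can lower the arity by $b$ at cost at most $bk/2+O(bk^{4/5})$.

\medskip
The cost in the Claim is $\big(k^2-(k-b)^2\big)/4+O(bk^{4/5})$. Apply the Claim until the arity is bounded, and finish with (\ref{eq:crude}). The main terms telescope and the values of $b$ sum to at most $k$. By (\ref{eq:cost}), $\nu(\Gamma)\le k^2/4+O(k^{9/5})$, as required.

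To prove the Claim, set
\[
R=\lfloor k^{1/5}\rfloor,\qquad m=\lceil k/R\rceil,\qquad \tau=R^3/k .
\]
Divide the sites into consecutive blocks $I_1,\dots,I_R$, each of size $m$ or $m-1$. Note that $m=\Theta(R^4)$ and $\tau m=O(R^2)$.

\paragraph{Choosing the vectors}
Let $L_{\le a}$ and $L_{>a}$ be the subspaces of $L$ supported on the indicated sites. Any two chains of subspaces have a common adapted basis. So we can fix a basis of $L$ such that each $L_{\le a}$ and each $L_{>a}$ is spanned by basis vectors. (In coding theory this is a minimal-span basis.) Successive quotients in either chain have dimension at most two. Hence the supports of at most two basis vectors begin at any one site, and at most two end there.

Let $\rho_a=\rk(q_a|_L)$. A vector of $L$ is in the radical of $q_a|_L$ exactly when its truncation to the first $a$ sites lies in $L^\perp=L$. So this radical is $L_{\le a}\oplus L_{>a}$. Thus $\rho_a$ counts the basis vectors that begin at or before $a$ and end after $a$. On $L$ we also have $q_a=-\sum_{a'>a}u_{a'}w_{a'}$. Therefore $\rho_a\le2\min(a,k-a)$, and
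\begin{equation}\label{eq:area}
\sum_{a=1}^k\rho_a\le k^2/2 .
\end{equation}

Let $W_{ij}$ be the span of the basis vectors that begin in $I_i$ and end in $I_j$. We will choose $E_{ij}\subseteq W_{ij}$ of dimension $\lceil\tau\dim W_{ij}\rceil$. Their total dimension $b$ satisfies $R^3\le b\le R^3+R^2$. Put
\[
W^{(r)}=\bigoplus_{i\le r\le j}W_{ij},\qquad E^{(r)}=\bigoplus_{i\le r\le j}E_{ij}.
\]
Let $a\in I_r$. All basis vectors outside $W^{(r)}$ are in the radical of $q_a|_L$, so $q_a$ has rank $\rho_a$ on $W^{(r)}$. A basis vector of $W^{(r)}$ not counted by $\rho_a$ either ends in $I_r$ at or before $a$, or begins in $I_r$ after $a$. So $\dim W^{(r)}\le\rho_a+2m$.

By Lemma~\ref{lem:sample}, for this $a$ there is a choice of the $E_{ij}$ with
\begin{equation}\label{eq:rank}
\rk(q_a|_{E^{(r)}})\ge\tau\rho_a-6R^2 .
\end{equation}
Condition (\ref{eq:rank}) is Zariski open in the coordinates of bases of the $E_{ij}$. Since $\F$ is infinite, a single choice satisfies it for all $r$ and all $a\in I_r$. Fix such a choice, and let $\rho_r^*=\min_{a\in I_r}\rho_a$. Then
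\begin{equation}\label{eq:dim}
\dim E^{(r)}\le\tau(\rho_r^*+2m)+R^2=\tau\rho_r^*+O(R^2).
\end{equation}

\paragraph{The sweep}
We process the blocks from left to right, carrying each $E_{ij}$ along under the moves and deletions. Surviving sites keep their names. Before stage $r$ the following will hold:
\begin{enumerate}
\item[(a)] no operation has touched $I_r,\dots,I_R$;
\item[(b)] the deletions so far have factored out exactly the $E_{ij}$ with $j<r$;
\item[(c)] to the left of $I_r$, the space $E^{(r)}$ is supported on at most $b$ sites immediately preceding $I_r$.
\end{enumerate}
These hold for $r=1$. By (a) and (b), the dimension of $E^{(r)}$ and the forms $q_a|_{E^{(r)}}$ for $a\in I_r$ are as they were at the start.

In stage $r$ we apply Theorem~\ref{thm:strip} to $E^{(r)}$. We take $s'$ and $h$ to be the first and last sites of $I_r$, and by (c) we can take $s'-s\le b$. For large $k$ we have $b\le h-s'$. By (\ref{eq:rank}) and (\ref{eq:dim}) the cost is at most
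\begin{equation}\label{eq:stage}
\big(\tau\rho_r^*+O(R^2)\big)\big(|I_r|+b\big)+b^2\le\tau\sum_{a\in I_r}\rho_a+O(R^6),
\end{equation}
where we used $\tau\rho_r^*\le\tau k=R^3$.

Now $E^{(r)}$ is supported on the last $b$ sites of $I_r$ and on later blocks. Its subspace $\bigoplus_{i\le r}E_{ir}$ vanishes on the later blocks. As long as this subspace is nonzero, push one of its nonzero vectors to the last surviving site of $I_r$ and delete that site. Each such operation costs $O(b)$ and stays within those $b$ sites. The spaces $E_{ij}$ with $i>r$ have not been touched. Hence (a)--(c) hold for $r+1$.

After stage $R$ we have deleted $b$ sites. By (\ref{eq:area}) and (\ref{eq:stage}), the total cost is at most
\[
\tau k^2/2+O(R^7)+O(b^2)\le bk/2+O(bk^{4/5}).
\]
This proves the Claim. It remains to prove Theorem~\ref{thm:strip} and Lemma~\ref{lem:sample}.

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
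Write $n=h-s+1$. There are $d$ rounds. In round $j$ we choose $\ell_j\in E$, independent of $\ell_1,\dots,\ell_{j-1}$, and push it to site $h-j+1$. The earlier vectors vanish at all sites up to $h-j+1$, so they are not disturbed. At the end $E$ vanishes at all sites up to $h-d$. Any round costs at most $2n$, which settles the case $\rho\le2$. So assume that $\rho$ is an integer with $3\le\rho\le d$. We will arrange that the first $\rho-2$ rounds are cheap.

\medskip\noindent\emph{Preprocessing.}
Since $q_{s'}|_E\ne0$, some $u_{a_0}$ with $s\le a_0\le s'$ is a nonzero form on $E$. For $a=a_0,\dots,h-1$ in turn, do the following if $u_{a+1}$ is identically zero on $E$: make $w_{a+1}$ a nonzero form on $E$ by an edge move at $(a,a+1)$, and flip at $a+1$. The edge move adds $t\,u_au_{a+1}=0$ to $q_a|_E$. So at cost at most $n$, and without changing any $q_a|_E$, we have made $u_a|_E\ne0$ for $s'\le a\le h$.

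\medskip\noindent\emph{The invariant.}
At the start of round $j$, the coordinates at sites up to $h-j+1$ are linear forms on $E_j=E/\langle\ell_1,\dots,\ell_{j-1}\rangle$. Let $H_j$ be the statement that, on $E_j$,
\[
u_a\ne0,\qquad \rk q_a\ge\rho-j,\qquad \rk(q_a|_{\ker u_a})\ge\rho-j-1
\qquad(s'\le a\le h-j+1).
\]
After preprocessing, $H_1$ holds. If $H_j$ holds, we can choose $\ell=\ell_j$ with
\begin{equation}\label{eq:pivots}
u_a(\ell)\ne0\qquad(s'\le a\le h-j+1).
\end{equation}
Site $a+1$ is not touched in this round before step $a$. So all steps from $s'-1$ on are regular, and the round costs at most $1+2(s'-s)+(h-s')=n+s'-s$.

We show below that if $H_j$ holds and $\rho-j\ge3$, then a suitable such $\ell$ gives $H_{j+1}$. Then $H_1,\dots,H_{\rho-2}$ all hold, and the total cost is at most
\[
n+(\rho-2)(n+s'-s)+2n(d-\rho+2)\le(2d-\rho+3)n+d(s'-s).
\]

\medskip\noindent\emph{The choice of $\ell$.}
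Fix $a$ with $s'\le a\le h-j$. Write $u=u_a$, $v=u_{a+1}$ and $Q=q_a$ for these forms on $E_j$ at the start of the round. For $\ell$ satisfying (\ref{eq:pivots}), put
\[
t=-\frac{Q(\ell)}{u(\ell)v(\ell)},\qquad Q'=Q+t\,uv .
\]
Let $B$ and $B'$ be the polar forms of $Q$ and $Q'$. We require that
\begin{equation}\label{eq:choice}
B'(\ell,\cdot)\ne0\qquad\text{and}\qquad\rk Q'\ge\rk Q .
\end{equation}
The first condition holds if $B(\ell,\cdot)\notin\langle u,v\rangle$. Since $\rk Q\ge3$, this excludes only a proper subspace. The second fails for only finitely many values $t_0$ of $t$, because a minor that is nonzero at $t=0$ is a nonzero polynomial in $t$. The equation $t=t_0$ says that $(Q+t_0uv)(\ell)=0$, and the form $Q+t_0uv$ is nonzero, again since $\rk Q\ge3$. Thus $\ell$ has to avoid finitely many hypersurfaces. As $\F$ is infinite, we can satisfy (\ref{eq:pivots}) and (\ref{eq:choice}) for all $a$ at once.

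\medskip\noindent\emph{The effect of the round.}
A superscript $+$ denotes a form at the end of the round. Consider the moment just before step $a$. The coordinates at sites before $a$ are final and vanish on $\ell$. The forms $u_a$, $u_{a+1}$ and $q_a$ are still $u$, $v$ and $Q$. The first edge move of step $a$ makes $q_a(\ell)=0$, so its parameter is the number $t$ above. If $w$ denotes the coordinate $w_a$ after this move, then
\[
Q'=q_{a-1}^++uw,\qquad w(\ell)=0,\qquad\text{and hence}\qquad B'(\ell,\cdot)=u(\ell)\,w .
\]
The flip and the second edge move give $u_a^+=w$ and $w_a^+=u+t'v$ for some $t'$. Later steps do not touch site $a$. Therefore
\begin{equation}\label{eq:update}
u_a^+=\frac{B'(\ell,\cdot)}{u(\ell)},\qquad q_a^+=Q'+t'\,u_a^+v .
\end{equation}
All three parts of $H_{j+1}$ follow from (\ref{eq:update}).
\begin{itemize}
\item By (\ref{eq:choice}), $u_a^+\ne0$.
\item On $\ker v$ we have $q_a^+=Q=q_{a+1}$. By $H_j$ at site $a+1$, we get $\rk q_a^+\ge\rho-j-1$.
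\item On $\ker u_a^+$ we have $q_a^+=Q'$. By (\ref{eq:choice}), its rank there is at least $\rk Q-2\ge\rho-j-2$.
\end{itemize}
Finally, all the new coordinates at sites up to $a$ vanish on $\ell$. So these statements pass unchanged to $E_{j+1}=E_j/\langle\ell\rangle$.
\end{proof}

The last proof uses the fact that the nonsingular principal submatrices of a symmetric matrix form a delta-matroid, due to Bouchet~\cite{bouchet}, and the Gelfand--Serganova description of the edges of its polytope (see~\cite{bgw}). We include the short argument for the part we need.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Choose a basis of each $W_i$, and let $A$ be the matrix of the polar form of $Q$. Call an index set $S$ \emph{feasible} if the principal submatrix $A_S$ is nonsingular. The empty set is feasible. Let $P$ be the convex hull of the indicator vectors $1_S$ of feasible sets.

We claim that the endpoints $1_S,1_{S'}$ of an edge of $P$ differ in at most two coordinates. Let $M$ be the principal pivot transform of $A$ at $S$. It satisfies $M_{xy}=\pm M_{yx}$ and Tucker's identity $\det M_Z=\det A_{S\triangle Z}/\det A_S$ for all $Z$ (see~\cite{tsatsomeros}). Take $Z=S\triangle S'$ and suppose $|Z|\ge3$. Choose a linear function maximized on $P$ exactly on this edge, and let $c_x$ be its change when the membership of $x$ in $S$ is toggled. The $c_x$ sum to zero over $Z$. They have a negative sum over every nonempty $Z'\subsetneq Z$ with $\det M_{Z'}\ne0$.

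Since $\det M_Z\ne0$, there is a permutation $\sigma$ of $Z$ with all $M_{x,\sigma(x)}\ne0$. If the diagonal entries at $x$ and $\sigma(x)$ are both nonzero, then $c_x$ and $c_{\sigma(x)}$ are both negative. Otherwise $x\ne\sigma(x)$ and $\det M_{\{x,\sigma(x)\}}\ne0$. In either case $c_x+c_{\sigma(x)}<0$. Summing over $Z$ gives a contradiction, which proves the claim.

A symmetric matrix of rank $\rho$ has a feasible set $T$ of size $\rho$. Let $T_i$ be its part in $W_i$. Consider the points of $P$ whose coordinates in $W_i$ sum to $\tau|T_i|$ for every $i$. They form a polytope, which contains $\tau1_T$. A vertex $z$ of this polytope lies in a face of $P$ of dimension at most $g$. The directions of that face are spanned by at most $g$ edges, so at most $2g$ coordinates vary on it. A vertex $1_S$ of the face therefore satisfies $\|1_S-z\|_1\le2g$.

Thus $|S|\ge\tau\rho-2g$, and by removing at most $2g$ indices from $S$ we can leave at most $\lceil\tau|T_i|\rceil$ in each $W_i$. Each removal lowers the rank by at most two, so the rank remains at least $\tau\rho-6g$. Enlarge the spans of the remaining basis vectors to the required dimensions.
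\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Generic Signatures}\label{sec:generic}

We now prove Theorem~\ref{thm:generic}. We work over $\C$ and identify a signature, up to scalars, with its annihilator $L$. Let $\bar\nu(L)$ be the least $n$ such that $L$ is a limit of signatures with $\nu\le n$. The set $\{\nu\le n\}$ is a finite union of images of polynomial maps, so it is constructible, and its closure $\{\bar\nu\le n\}$ is a subvariety. Undoing a move or a deletion is continuous, so (\ref{eq:cost}) also holds for $\bar\nu$. A sequence of cost $c$ changes the parity by $c$.

Let $\mathcal S(k,n)$ be the statement that $\bar\nu(L)\le n$ for every $L$ of arity $k$ whose parity is that of $n$. It implies that $\nu(L)\le n$ for almost every such $L$. By one flip it also implies $\mathcal S(k,n+1)$. A weighted triangle shows $\mathcal S(3,3)$. In view of Lemma~\ref{lem:lower}, our task is to prove $\mathcal S(k,n_k)$.

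\paragraph{Removing a short vector}
Let $U(s,h)$ be the space of vectors supported on sites $s,\dots,h$ with $u_s=u_h=0$. Its \emph{width} is $\omega=h-s-1$ and its dimension is $2\omega+2$. Call $\ell\in U(s,h)$ \emph{full} if $u_a(\ell)\ne0$ for $s<a<h$.

For $\omega\geq1$, a full vector $\ell\in L$ is \emph{removed} as follows. Edge moves at $(s,s+1)$ and $(h-1,h)$ make $w_s(\ell)=w_h(\ell)=0$. Then we perform the regular steps $s+1,\dots,h-2$ and delete site $h-1$. The cost is $\omega$, and all the moves preserve $U(s,h)$.

If $\omega\ge2$, the quadric $q=0$ in $U(s,h)$ is irreducible, so full vectors are dense in it. The orthogonal group is transitive on nonzero vectors with $q=0$, so a small perturbation of such a vector is induced by an isometry near the identity. Hence any $L$ that meets $U(s,h)$ nontrivially is a limit of Lagrangians containing a full vector. We have proved the following.

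\begin{lemma}\label{lem:remove}
Assume $\mathcal S(k-1,n)$. Let $L$ have arity $k$ and the parity of $n+\omega$, and let it contain a nonzero vector of a space $U(s,h)$ of width $\omega\geq1$. If $\omega\ge2$, or if the vector is full, then $\bar\nu(L)\le n+\omega$.
\end{lemma}

A space of width $\lfloor k/2\rfloor$ has dimension greater than $k$, so it meets every $L$. Therefore
\begin{equation}\label{eq:onestep}
\mathcal S(k-1,n)\ \Longrightarrow\ \mathcal S(k,n+\lfloor k/2\rfloor)\qquad(k\ge4).
\end{equation}

\paragraph{Using the spare parameter}
When $k$ is even, this intersection has dimension at least two, so there is a one-parameter choice of the vector to remove. We use this choice to save a node two removals later.

\begin{lemma}\label{lem:three}
Let $k=2m\ge6$, and let $n$ be odd if $m=3$. Then $\mathcal S(k-3,n)$ implies $\mathcal S(k,n+3m-3)$.
\end{lemma}
\begin{proof}
Let $L$ have the parity of $n+3m-3$. The desired bound is a closed condition, so we may perturb $L$. Thus we may assume that $L$ contains a full vector $\ell\in U(1,m+2)$. Remove it, at cost $m$. The resulting Lagrangian meets $U(1,m+1)$, which has width $m-1\ge2$. After another perturbation it contains a full vector of this space whose coordinates $w_1$ and $w_2$ are nonzero. Lift that vector to $\ell'\in L\cap U(1,m+2)$, and put $E=\langle\ell,\ell'\rangle$.

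For small $\eps$ we can remove $\ell_\eps=\ell+\eps\ell'$ and then the image of $\ell'$, at total cost $2m-1$. This defines an isometry $\phi_\eps:E^\perp/E\to V_{k-2}$ that is analytic in $\eps$. Put $g_\eps=\phi_\eps\phi_0^{-1}$. The Lagrangians that contain $E$ and have the parity of $L$ form an irreducible variety. The map $\phi_0$ identifies it with the variety of Lagrangians $K\subseteq V_{k-2}$ having the parity of $n+m-2$. It suffices to prove $\bar\nu\le n+3m-3$ on a nonempty subset that is open in the usual topology. By Lemma~\ref{lem:remove}, it is enough to show:
\begin{quote}
For every $K$ in some nonempty open set there is a small $\eps$ such that $g_\eps K$ contains a nonzero vector of $U(2,m+1)$, and this vector is full if $m=3$.
\end{quote}
Indeed $U(2,m+1)$ has width $m-2$, and $(2m-1)+(m-2)=3m-3$.

\medskip\noindent\emph{The first-order effect of $\eps$.}
Use one prime for the coordinates after the first removal, and two primes for those after the second. On vectors with $u_1=0$,
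\begin{equation}\label{eq:coords}
w_1'=w_1-\frac{w_1(\ell_\eps)}{u_2(\ell_\eps)}u_2,\qquad
u_2'=w_2-\frac{w_2(\ell_\eps)}{u_3(\ell_\eps)}u_3,\qquad
w_2'=u_2-\frac{u_2(\ell_\eps)}{u_3(\ell_\eps)}u_3 .
\end{equation}
The same formulas, with $\ell'$ in place of $\ell_\eps$, give $w_1'',u_2'',w_2''$ in terms of the primed coordinates. In particular $w_1''=w_1'-\lambda u_2'$, where
\[
\lambda=\frac{w_1'(\ell')}{u_2'(\ell')}
=\frac{w_1(\ell')u_2(\ell)-w_1(\ell)u_2(\ell')}{w_2(\ell')u_3(\ell)-w_2(\ell)u_3(\ell')}\cdot\frac{u_3(\ell_\eps)}{u_2(\ell_\eps)} .
\]
At $\eps=0$ the numbers $w_1'(\ell')$, $u_2'(\ell')$ and $w_2'(\ell')$ are nonzero by the choice of $\ell'$. So the first factor on the right is a nonzero constant. The second has derivative $-u_3(\ell)w_2'(\ell')/u_2(\ell)^2\ne0$ at $0$. Hence the derivative $\dot\lambda$ of $\lambda$ at $0$ is nonzero.

By (\ref{eq:coords}), the derivative $\psi$ of $w_1''$ at $\eps=0$ is a combination of $u_2,w_2,u_3$ in which $w_2$ has coefficient $-\dot\lambda$. It vanishes on $\ell$, because $w_1''$ vanishes on $E$ for every $\eps$. So $\psi=-\dot\lambda u_2'+\mu w_2'$ for some $\mu$, where the primed coordinates are now taken at $\eps=0$.

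Let $y\in E^\perp$ represent $\phi_0^{-1}(X_2)$. Then $u_1(y)=0$, and by subtracting a multiple of $\ell'$ we may assume $u_3'(y)=0$. From $u_2''(y)=0$ and $w_2''(y)=1$ we get $w_2'(y)=0$ and $u_2'(y)=1$. Thus the derivative of $w_1(g_\eps X_2)$ at $0$ is $\psi(y)=-\dot\lambda\ne0$. Consequently we can fix $c$ such that $v=Y_3+cX_2$ satisfies
\begin{equation}\label{eq:deriv}
\frac{d}{d\eps}\,w_1(g_\eps v)\Big|_{\eps=0}\ne0 .
\end{equation}

\medskip\noindent\emph{Solving for $\eps$.}
Let $K_0\subseteq V_{k-2}$ be the Lagrangian with basis
\[
v,\quad Y_1,\quad Y_2-cX_3,\quad Y_{m+1},\qquad X_i+X_{i+m-2},\quad Y_i-Y_{i+m-2}\quad(4\le i\le m).
\]
For $m=3$ it is the annihilator of four external nodes with an edge of weight $-c$ between nodes $2$ and $3$. So it is even, as is $n+m-2$. For $m\ge4$ we give $K_0$ the parity of $n+m-2$ by flipping site $4$ if necessary, which does not affect what follows.

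The space $U(2,m+1)$ is cut out by the $k-2$ forms
\[
w_1,\quad u_1,\quad u_2,\quad u_{m+1},\qquad w_j,\quad u_j\quad(m+2\le j\le k-2).
\]
For $K$ near $K_0$, take a basis depending analytically on $K$ that agrees with the one above at $K_0$. Apply $g_\eps$ to it, evaluate these forms, and let $D(K,\eps)$ be the resulting determinant. At $(K_0,0)$ the row of $w_1$ and the column of $v$ are zero, and the rest is a signed permutation matrix. So $D(K_0,0)=0$, and by (\ref{eq:deriv}) we have $\partial D/\partial\eps\ne0$ there.

By the implicit function theorem, each $K$ near $K_0$ has a small $\eps$ with $D(K,\eps)=0$. Then $g_\eps K$ contains a vector of $U(2,m+1)$ close to $v$. Its coordinate $u_3$ is nonzero, so it is full when $m=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We have $n_k=\lceil(\binom k2+3)/2\rceil$, so $n_3=3$ and
\[
n_k=\begin{cases}
n_{k-3}+3k/2-3&\text{if }k\equiv2\pmod4,\\
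n_{k-1}+\lfloor k/2\rfloor&\text{otherwise.}
\end{cases}
\]
Starting from $\mathcal S(3,3)$, Lemma~\ref{lem:three} and (\ref{eq:onestep}) give $\mathcal S(k,n_k)$, and hence also $\mathcal S(k,n_k+1)$. By Lemma~\ref{lem:lower}, almost every signature has $\nu\ge n_k$, and $\nu$ has the parity of the signature. So $\nu$ has the stated value. Since $n_k>k$ for $k\ge4$, there is an internal node, and the scalar multiple can be corrected at no cost.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The Matchgate Identities guarantee a matchgate whose size is, to first order, no more than the parameter count demands. For generic signatures the parameter count and the parity determine the number of nodes exactly. The exact worst case remains open. It exceeds the generic value already for $k=4$, and we do not know whether the error term $O(k^{9/5})$ can be replaced by $O(k)$. Our choices in Section~\ref{sec:upper} also rely on the field being infinite, and it would be interesting to find the optimal constant over a fixed finite field.

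\end{document}
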